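# Asymptotics of the correlators of the phase model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-distance behaviour of the time-dependent two-point function of phase operators in the lattice phase model, at every density and temperature. At positive temperature we obtain the correlation length and the amplitude, with an exponentially small relative error inside a space-like cone. At zero temperature and density $D$ the function decays as $m^{-1/(2(1+D)^2)}$, and we give the constant in closed form. The proofs start from the Gibbs state on a finite ring. They rest on a new determinant representation and on the location of its zeros.

---

The exponential phase operators of quantum optics act on one bosonic mode by $\phi^+|n\rangle=|n+1\rangle$, $\phi|n+1\rangle=|n\rangle$, $\phi|0\rangle=0$. They satisfy $[N,\phi^+]=\phi^+$ and $[\phi,\phi^+]=|0\rangle\langle0|$.

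The phase model has one such mode at each site of a ring of $M$ sites. With chemical potential $\bar\mu<1$ its Hamiltonian is

$$H_\mu=K+\kappa\sum_{n=1}^MN_n,\qquad K=-\frac12\sum_{n=1}^M(\phi_n^+\phi_{n+1}+\phi_n\phi_{n+1}^+),\qquad \kappa=1-\bar\mu. \tag{1}$$

It is the strong coupling limit of the $q$-boson hopping model and is solved by the Bethe ansatz [1,2].

We describe its thermodynamics at inverse temperature $\beta$ in terms of holes. Put

$$Y(w)=e^{\beta[(w+w^{-1})/2-c]},\qquad \vartheta=\frac{Y}{1+Y},\qquad \sigma_z(w)=1+(zw-1)\vartheta(w).$$

Write $(\varphi)_k$ for the $k$-th Laurent coefficient of $\varphi(w)$. The constant $c$ and the density $D$ are given by

$$(\ln(1+Y))_0=\beta\kappa,\qquad \rho:=(\vartheta)_0=\frac1{1+D}. \tag{2}$$

If $0<\bar\mu<1$ and $\beta\to\infty$, then $\vartheta(e^{ip})$ tends to the indicator of $|p|<q=\pi\rho$, where $\sin q-q\cos q=\pi\kappa$. This gives every density $0<D<\infty$.

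The correlators are

$$f^+(m,t)=\langle\phi_{m+1}(t)\phi_1^+\rangle,\qquad f^-(m,t)=\langle\phi^+_{m+1}(t)\phi_1\rangle. \tag{3}$$

Here $\phi(t)=e^{itH_\mu}\phi e^{-itH_\mu}$, and $\langle\cdot\rangle$ is the limit $M\to\infty$ of the Gibbs mean value. Zero temperature means the subsequent limit $\beta\to\infty$.

Bogoliubov, Izergin and Kitanine [1,2] expressed (3) as an infinite sum of Fourier integrals of Fredholm determinants, and proposed this as a route to the asymptotics. The critical exponent was predicted in [3]. Pozsgay and Eisler [4] mapped the model non-locally onto the XX chain and applied the map to occupation probabilities. Gamayun and Panfil [5] obtained a representation of the same kind as in [1] for the density correlator of hard rods. To our knowledge the amplitudes and the correlation length of (3) have not been found, and the exponent has not been proved.

Our representation uses operators on $\ell^2(\mathbb Z)$ with basis $e_x$. We identify $w$ with the shift $e_x\mapsto e_{x+1}$, and put $h=-(w+w^{-1})/2$ and $Z=zw$. Let $P_x$ project on the sites $\ge x$, and let $Q_x=1-P_x$ and $E_x=P_x-P_{x+1}$. Define

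$$J_x=Q_x+Z(P_x+aE_x),\qquad J'_y=Q_{y+1}+bE_y+Z^{-1}P_{y+1}, \tag{4}$$

$$U_l=e^{\tau h}J'_le^{-\tau h}J_0,\qquad B_l(z,\tau)=\partial_a\partial_b\det\big(1+\vartheta(U_l-1)\big). \tag{5}$$

Both $J'_lJ_0-1$ and $[h,J'_l]$ have finite rank, so $U_l-1$ is of trace class. The determinant is affine in each of $a$ and $b$.

**Theorem 1.** *For $\beta<\infty$ and $m\ge0$ the limits (3) exist, $f^-(m,t)=f^+(m,-t-i\beta)$, and*

$$f^+(m,t)=\rho^{-1}e^{-i\kappa t}\sum_{l\in\mathbb Z}[z^m]B_l(z,it), \tag{6}$$

*where $[z^m]$ denotes the coefficient of $z^m$.*

To state the thermal asymptotics, define $y=y(p)>0$ by $\beta\sinh y=p/\sin p$ for $|p|<\pi$, and set

$$\lambda(p)=e^{\beta(\cosh y\cos p-c)-y},\qquad g(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\ln(1+z\lambda(p))\,dp-\beta\kappa. \tag{7}$$

The increasing function $g$ has one positive zero $z_*=e^{1/\xi}$. Lemma 3 below shows that $z_*>1$. It also provides a circle $|w|=r$ on which $\ln\sigma_z$ is analytic and has mean $g(z)$, for $z$ near $z_*$. On this circle put

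$$\gamma(z)=\frac1{2\pi i}\oint\frac{\ln\sigma_z(w)}{w-z^{-1}}\,dw,\qquad \mathcal E(z)=\exp\sum_{k\ge1}k(\ln\sigma_z)_k(\ln\sigma_z)_{-k}. \tag{8}$$

**Theorem 2.** *Let $0<\beta<\infty$ and $\bar\mu<1$. There are $C,\delta,v>0$ such that, for all $m\ge1$ and all real $t$,*

$$\big|f^\pm(m,t)-Ae^{-m/\xi}\big|\le Ce^{-m/\xi}e^{-\delta(m-v|t|)}, \tag{9}$$

$$A=\frac{4\sinh^2(\gamma(z_*)/2)\,\mathcal E(z_*)}{\rho\,z_*g'(z_*)}>0. \tag{10}$$

**Theorem 3.** *At zero temperature, for every $0<D<\infty$ and $m\to\infty$,*

$$f^\pm(m,t)=A_0\,m^{-\rho^2/2}(1+o(1))+O\Big(\frac{1+|t|}m\Big) \tag{11}$$

*uniformly in real $t$. With $G$ the Barnes function and $\gamma_0=\frac1{2\pi}\int_0^qp\cot\frac p2\,dp$, the amplitude is*

$$A_0=\frac{4}{\rho^2}\sinh^2\frac{\gamma_0}2\;(2\rho\sin q)^{\rho^2/2}\,G^2\Big(1+\frac\rho2\Big)G^2\Big(1-\frac\rho2\Big)\exp\Big(-\frac2{\pi^2}\int_0^qp\ln(2\sin p)\,dp\Big). \tag{12}$$

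We begin the proofs with the thermodynamic limit. As in [4], we code a configuration by integer points $x_j$, called bars, with $N_j=x_j-x_{j-1}-1$. The operator $\phi_j^+\phi_{j+1}$ moves bar $j$ one step to the right unless that point is taken. So $K$ acts on the bars as the hopping of free fermions with one-particle Hamiltonian $h$.

Let $\Gamma$ denote fermionic second quantization. Let $\omega$ be the quasi-free state on $\mathbb Z$ with two-point matrix $\vartheta$. Let $\omega_L$ be the state proportional to $\Gamma(e^{-\beta(h_L+c)})$, where $h_L$ is the restriction of $h$ to $\{1,\dots,L\}$. With fixed walls at $0$ and $L+1$, the sector with $n-1$ bars is the open phase chain with $n$ sites.

Let $O$ be a bounded operator on the bosonic sites $1,\dots,n$ that conserves their total occupation. Denote by $O_R$ the fermionic operator that requires bars at $0$ and $R$ with exactly $n-1$ bars between them, and acts on the gaps as $O$.

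**Lemma 1.** *With $O_{(j)}$ the translates of $O$ that fit in the open chain,*

$$\langle O\rangle=\frac1\rho\sum_R\omega(O_R)=\lim_{L\to\infty}\frac1{\rho L}\,\omega_L\Big(\sum_jO_{(j)}\Big). \tag{13}$$

*Proof.* On the ring with $L-M$ bosons, configurations are sequences $x_1<\dots<x_M<x_1+L$ modulo a common shift. Take $I\subset\mathbb Z_L$ with $|I|=M$, take $0\le\theta<2\pi$, and put $k_a=(2\pi I_a+\theta)/L$. Call the pair $(I,\theta)$ admissible if $\sum k_a\in2\pi\mathbb Z$. Then $\det(e^{ik_ax_j})$ is shift invariant and vanishes after a blocked move. It is therefore an eigenfunction of $K$ with eigenvalue $-\sum\cos k_a$.

These functions are orthogonal. Different $\theta$ give different eigenvalues of the lattice translation, and equal $\theta$ give distinct Slater determinants. If $\theta$ runs over $[0,2\pi L)$, each $I$ has $M$ admissible values and each set $\{k_a\}$ occurs $L$ times. Hence there are $\frac ML\binom LM$ eigenfunctions, which is the dimension of the sector.

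By translation invariance, the mean of $O$ in an eigenstate is $L/M$ times the sum of the means of $O_R$ in the Slater determinant. By Wick's theorem each of these is a fixed polynomial in the moments $L^{-1}\sum_ae^{isk_a}$, $s\in\mathbb Z$. By Markov's inequality the terms with $R>R_0$ contribute at most $\|O\|nL/(MR_0)$.

It remains to show that the moments converge in Gibbs probability to $(\vartheta)_s$. Let $\mathsf P_L$ include each $j\in\mathbb Z_L$ independently with probability $\vartheta(e^{2\pi ij/L})$. By (2), the Boltzmann weight of $(L,I,\theta)$ is

$$e^{\beta(c+\kappa)M+O(1)}\,\mathsf P_L(I).$$

Each $I$ has at most one admissible $\theta\in[0,2\pi)$. Any $I$ acquires one after a cyclic shift by at most $L/M+1$, which changes $\mathsf P_L(I)$ by a bounded factor. Taking $L=\lfloor M/\rho\rfloor$ and using the local limit theorem, we find that the total admissible weight $\sum\mathsf P_L(I)$ is at least $\mathrm{const}\cdot M^{-1/2}$. By Hoeffding's inequality, a fixed deviation of a moment has $\mathsf P_L$-probability exponentially small in $L$. Summing over $L\ge M$ proves the convergence. The case $s=0$ gives $M/L\to\rho$, as stated in (2).

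For the second equality, the two-point matrix of $\omega_L$ tends to $\vartheta$ far from the walls, and at most $n(L+1)/R_0$ translates have $R>R_0$. ∎

The tail bound $\|O\|n/(\rho R_0)$ shows that the first equality in (13) survives the limit $\beta\to\infty$. For the projector on $m$ empty sites it gives $(1+D)\det T_{m+1}(\vartheta)$, where $T_l(\varphi)$ is the $l\times l$ Toeplitz matrix with symbol $\varphi$. This is the darkness formation probability of [1].

*Proof of Theorem 1.* Expand $e^{\tau K}\phi_{m+1}e^{-\tau K}$ in nested commutators, keeping only the sequences of bonds in which each bond meets the support already formed. The result is a combination of monomials, each a product of $\phi_{m+1}$ and $k$ hopping operators. Let $w_k|\tau|^k$ be the sum of the moduli of the coefficients of order $k$. Then $\sum_kw_kR^k<\infty$ for every $R$, uniformly in the size of the chain. This is Araki's estimate [6], which only counts sequences of bonds.

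Together with Lemma 1, it shows that the limits (3) exist and are entire in $t$. The KMS condition gives

$$f^+(m,t-i\beta)=\langle\phi_1^+\phi_{m+1}(t)\rangle,\qquad |f^+(m,t)|\le1\quad(-\beta\le\operatorname{Im}t\le0). \tag{14}$$

The relation for $f^-$ follows by reflecting the lattice.

Let $\phi_j^+$ and $\phi_j$ shift the bars $j,j+1,\dots$ to the right and to the left respectively. A monomial multiplied on the right by $\phi_1^+$ acts on a configuration by a succession of moves. Let $l$ be the position of bar $m$ when $\phi_{m+1}$ acts, minus the initial position of bar $1$. Splitting each monomial according to the value of $l$ gives

$$e^{\tau K}\phi_{m+1}e^{-\tau K}\phi_1^+=\sum_lO^{(l)}.$$

Each monomial is injective on the configurations it does not annihilate. By the Cauchy–Schwarz inequality and the tail bound of Lemma 1, $\sum_l\langle O^{(l)}\rangle$ converges absolutely to the mean of the left side. For $m\ge1$, a monomial of order $k$ has $l\ge m-k$. So for bounded $\tau$ and every $R$,

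$$\sum_{l\le0}|\langle O^{(l)}\rangle|=O(R^{-m}). \tag{15}$$

Now regard (4) as maps $J_x:\mathbb C^L\to\mathbb C^{L+1}$ and $J'_y:\mathbb C^{L+1}\to\mathbb C^L$. On the open chain with $n$ sites,

$$\partial_a\Gamma(J_x)=\sum_jz^{n-j}\phi_j^+\,\mathbf 1[x_j=x],\qquad \partial_b\Gamma(J'_y)=\sum_kz^{k-n}\phi_k\,\mathbf 1[x_{k-1}=y].$$

Put $X=e^{\tau h_L}J'_{x+l}e^{-\tau h_{L+1}}J_x$. It follows that

$$[z^m]\,\partial_a\partial_b\,\omega_L(\Gamma(X))=\sum_j\omega_L\big(e^{\tau K}\phi_{j+m}\mathbf 1[x_{j+m-1}=x+l]\,e^{-\tau K}\phi_j^+\mathbf 1[x_j=x]\big). \tag{16}$$

Sum over $x$ and divide by $\rho L$. The indicator $\mathbf 1[x_{j+m-1}=x+l]$ commutes with every hopping term that does not touch the site $j+m$, so the expansion above applies. By (13) the right side tends to $\langle O^{(l)}\rangle$.

On the left, $\omega_L(\Gamma(X))=\det(1+\vartheta_L(X-1))$, where $\vartheta_L$ is the two-point matrix of $\omega_L$. We have

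$$e^{\tau h_L}J'_ye^{-\tau h_{L+1}}-J'_y=\int_0^\tau e^{sh_L}(h_LJ'_y-J'_yh_{L+1})e^{-sh_{L+1}}ds,$$

and the bracket is a fixed finite-rank operator located at $y$. So when $x$ and $L-x$ tend to infinity, the translate of $X-1$ tends to $U_l-1$ in trace norm, while that of $\vartheta_L$ tends strongly to $\vartheta$. The values of $x$ within a fixed distance of a wall contribute $O(1)$ to the sum. Hence $\langle O^{(l)}\rangle=\rho^{-1}[z^m]B_l$, which is (6). ∎

The difficulty in (6) is that extracting a coefficient requires control of $B_l$ on a whole circle in $z$. The next lemma reduces this to a neighbourhood of the positive axis. Related links between total positivity and real zeros appear in [7].

**Lemma 2.** *For $0\le\tau\le\beta$, the function $B_l(z,\tau)$ is a locally uniform limit on $z\ne0$ of Laurent polynomials that have nonnegative coefficients and no zeros off the half-line $z\le0$, or vanish identically.*

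*Proof.* Let $a,b\ge0$. Up to a positive constant, $\omega_L(\Gamma(X))$ equals

$$\det(1+K_1z^{-P_{y+1}}K_2z^{P_x}),\qquad K_1=e^{-\beta c}e^{-(\beta-\tau)h_L}J'_y|_{z=1},\qquad K_2=e^{-\tau h_{L+1}}J_x|_{z=1}.$$

All minors of $K_1$ and $K_2$ are nonnegative. This holds for the exponential of a tridiagonal matrix with nonnegative off-diagonal entries [8]. It holds for $J$ and $J'$ because they are weighted nondecreasing maps. It is preserved by products. The coefficients in $z$ are therefore nonnegative, by the Cauchy–Binet formula. Matrices with positive minors are dense among those with nonnegative minors [8], so by Hurwitz's theorem we may assume that all minors are positive.

Put $k=L+1$ and let $\mathcal J$ have the columns $e_k,-e_{k-1},e_{k-2},\dots$. The maximal minors of $\mathcal A=[K_2\,|\,\mathcal J]$ and $\mathcal B=[K_1^T\,|\,\mathcal J]$ are the minors of $K_2$ and $K_1$, so they are positive. Up to a power of $z$ our determinant is

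$$\det(K_2z^{P_x}K_1+z^{P_{y+1}})=\det(\mathcal A\mathcal Z\mathcal B^T).$$

Here $\mathcal Z$ is diagonal, equal to $z$ on an interval of consecutive indices and to $1$ elsewhere. If the determinant vanishes, there is a complex vector $u\ne0$ in the row space of $\mathcal B$ with $\mathcal A\mathcal Zu=0$.

We use the Gantmacher–Krein theorem [9] for a $k$-row matrix with positive maximal minors. With zero entries ignored, a nonzero real vector in its row space changes sign at most $k-1$ times, and a nonzero real vector in its kernel changes sign at least $k$ times.

Delete the zero entries of $u$ and of $\mathcal Zu$, and append to each vector its first entry multiplied by $(-1)^{k-1}$. For almost every $\alpha$, the numbers of sign changes of $\operatorname{Re}(e^{i\alpha}u)$ and $\operatorname{Re}(e^{i\alpha}\mathcal Zu)$ now have the parity of $k-1$. The first is thus at most $k-1$, and the second is at least $k+1$.

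The average over $\alpha$ of such a number is $1/\pi$ times the sum of the angles between consecutive entries. But $\mathcal Z$ changes at most two of these angles, each by at most $|\arg z|$. Hence $|\arg z|=\pi$.

Finally, divide by $ab$, let $a,b\to\infty$, and let $x,L-x\to\infty$. ∎

For $0\le p\le1$ we have $|1-p+pe^{i\theta}|\le e^{-p(1-p)(1-\cos\theta)}$. Multiplying over the zeros and passing to the limit gives, whenever $x>0$ and $B_l(x,\tau)>0$,

$$|B_l(xe^{i\theta},\tau)|\le B_l(x,\tau)\exp\big[-(1-\cos\theta)(x\partial_x)^2\ln B_l(x,\tau)\big]. \tag{17}$$

We turn to positive temperature. At $z=z_*$ the symbol $\sigma_z$ may wind around zero on the unit circle, so another circle is needed.

**Lemma 3.** *One has $z_*>1$. There is $r\in(0,1]$ with $rz_*\ne1$ such that $\vartheta$ is analytic for $r\le|w|\le1$ and, for $z$ near $z_*$, the function $\sigma_z$ has on $|w|=r$ no zeros, winding number zero, and a logarithm of mean $g(z)$.*

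*Proof.* We have $\sigma_z=(1+zwY)/(1+Y)$. For $y\ge0$ put $z(y)=e^{y+\beta\cosh y+\beta c}$. On the circle $w=e^{-y+ip}$,

$$zwY=\frac z{z(y)}\exp\big[\beta\cosh y\,(1+\cos p)+i(p-\beta\sinh y\sin p)\big]. \tag{18}$$

Call a circle good if $1+zwY$ has on it no zeros and winding number zero. If $0<z<z(0)$, the unit circle is good, since the function avoids the half-line $(-\infty,0]$.

If $z=z(y_1)$, every $y$ slightly larger than $y_1$ gives a good circle. Indeed, (18) then has modulus at most $1$ only on a short arc around $p=\pi$. At the ends of this arc its phases are $\pm\varphi$ with $0<\varphi<\pi$. The argument of $1+zwY$ changes by $-\varphi$ on the short arc and by $+\varphi$ on the rest of the circle.

Let $j(z)$ be the mean of $\ln|1+zwY|$ over a good circle. By Jensen's formula it is the minimum of this mean over all circles centred at $0$. It is thus well defined and real analytic for $z>0$. For small $z$,

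$$j(z)=\sum_{k\ge1}\frac{(-1)^{k-1}}kz^k\,(w^kY^k)_0 .$$

Compute $(w^kY^k)_0$ along the curve $y=y(p)$. On it $wY=\lambda(p)$, which tends to zero as $|p|\to\pi$. Moreover $dw/(iw)=(1+iy')dp$ with $y'$ odd. This gives $(w^kY^k)_0=\frac1{2\pi}\int\lambda^kdp$. By analyticity, $j(z)=g(z)+\beta\kappa$ for all $z>0$. The minimum property gives $j(1)\le(\ln|1+wY|)_0<\beta\kappa$, with the mean taken over the unit circle. So $z_*>1$.

Put $x_\pm=\beta(\pm1-c)$ and $d_\pm=(x_\pm^2+\pi^2)^{1/2}$. The denominator $1+Y$ has no zeros for $|\ln|w||<y_0$, where $2\beta\cosh y_0=d_++d_-$. On these circles its logarithm has mean $\beta\kappa$. It therefore suffices to prove $z_*<z(y_0)$, that is, $g(z(y_0))>0$.

By continuity, $j(z(y))$ may be computed on $|w|=e^{-y}$, where $|zwY|\ge1$. With $I_k$ the modified Bessel function,

$$j(z(y))=\beta\cosh y-\sum_{k\ge1}\frac1ke^{-k(y+\beta\cosh y)}I_k(k\beta).$$

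Since $\sum_{n\in\mathbb Z}I_n(x)=e^x$ and $I_n(x)$ decreases with $|n|$, we have $I_k(x)\le e^x/(2k+1)$. Also $\sum_k\frac1{k(2k+1)}=2-2\ln2<0.62$. Convexity in (2) gives $2\beta\kappa\le\sum_\pm\ln(1+e^{x_\pm})$. Hence

$$g(z(y_0))\ge\frac12\sum_\pm\big[d_\pm-\ln(1+e^{x_\pm})\big]-0.62\,e^{-\beta(\cosh y_0-1)}.$$

Using $d\le\pi e^{|x|}$, each bracket is at least $d-|x|-e^{-|x|}\ge(\pi^2/2-\pi)/d>1.7/d$.

If $x_-\le0$, one bracket is at least $\pi-\ln2$, which suffices. If $x_->0$, then $d_+>2\beta$, and the last term is smaller in modulus than $0.62e^{-d_-/2}<0.85/d_-$. ∎

*Proof of Theorem 2.* We first take $0\le\tau\le\beta$ and $z$ in a small disc around $z_*$. The entries of $U_l-1$ decay faster than any exponential. We may therefore conjugate (5) by the weight $r^x$, after which all symbols are considered on $|w|=r$.

Write $\sigma=\sigma_z$ and $X^\tau=e^{\tau h}Xe^{-\tau h}$. Then $J_0=Z+F$ and $J'_lZ=Z+F'$, where

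$$F=(1-Z)Q_0+aZE_0,\qquad F'=(1-Z)P_l+bZE_{l-1}.$$

Set

$$W=\sigma+\vartheta F=Q_0+\sigma P_0+a\vartheta ZE_0,\qquad W'=\sigma+\vartheta F'=\sigma Q_l+P_l+b\vartheta ZE_{l-1}.$$

Since $U_l=(Z+F'^{\,\tau})Z^{-1}(Z+F)$, multiplication gives

$$1+\vartheta(U_l-1)=W'^{\,\tau}\sigma^{-1}W+\vartheta F'^{\,\tau}(Z^{-1}-\sigma^{-1}\vartheta)F. \tag{19}$$

We have $F'=F'P_{l-1}$ and $F=Q_2F$. So the last term contains a factor $P_{l-1}\varphi\,Q_2$ with $\varphi(w)$ analytic near the circle, and its trace norm is $O(e^{-\delta l})$ for some $\delta>0$.

At $a=b=0$, the operators $W$ and $W'$ are block triangular, with an identity block and an invertible Toeplitz block. Their inverses are thus bounded independently of $l$ for small $a,b$. The determinant of (19) is then $\det(W'^{\,\tau}\sigma^{-1}W)(1+O(e^{-\delta l}))$.

Factor $\sigma=e^g\sigma_+\sigma_-$, where $\ln\sigma_\pm$ contains only the positive, respectively negative, powers of $w$. The rank-one terms in $W$ and $W'$ contribute the factors $1+a\alpha_1$ and $1+b\alpha_2$, with

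$$\alpha_1=e^{-g}(\sigma_-^{-1}Z\vartheta)_0,\qquad \alpha_2=e^{-g}(\sigma_+^{-1}Z\vartheta)_0. \tag{20}$$

To see the first formula, let $u$ solve $P_0\sigma u=P_0Z\vartheta e_0$ with $u=P_0u$. Multiply by $\sigma_-^{-1}$ and take the constant term. The second formula is its reflection.

Now use $Z\vartheta=\frac Z{Z-1}(\sigma-1)$ and expand the fraction. If $r|z|<1$, then $e^{-\gamma}=\sigma_-(1/z)$. If $r|z|>1$, then $e^\gamma=e^g\sigma_+(1/z)$. In both cases

$$\alpha_1=e^{-g}(e^\gamma-1),\qquad \alpha_2=1-e^{-\gamma}. \tag{21}$$

At $a=b=0$, the dependence on $\tau$ is the factor $\det(W'^{\,\tau}W'^{-1})$. It is independent of $l$ by translation invariance, and it is multiplicative under addition of $\tau$. It therefore equals $e^{\tau\Omega(z)}$, with $\Omega$ analytic and real for real $z$.

At $a=b=\tau=0$, the determinant of (19) is $\mathcal D_l(z)=\det T_l(\sigma_z)$. The strong Szegő theorem for analytic symbols [10] gives $\mathcal D_l=e^{lg}\mathcal E\,(1+O(e^{-\delta l}))$. Altogether, uniformly in $z$ and $\tau$,

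$$\det\big(1+\vartheta(U_l-1)\big)=e^{lg}\big[\mathcal E\,e^{\tau\Omega}(1+a\alpha_1)(1+b\alpha_2)+O(e^{-\delta l})\big]. \tag{22}$$

We must check that $\gamma(z_*)\ne0$. Let $z>0$. Let $V_i$ send $e_x$ to $ze_{x+1}$ for $i\le x\le l-1$ and fix the other basis vectors. Let $n_0$ be the fermionic occupation of site $0$. Then

$$\omega(\Gamma(V_0))=\mathcal D_l,\qquad \omega(\Gamma(V_1))=\mathcal D_{l-1},\qquad \Gamma(V_0)(1-n_0)=\Gamma(V_1)(1-n_0).$$

These operators and the density matrix of $\omega_L$ have nonnegative entries. Hence $\omega(\Gamma(V_0)n_0)\ge\max(0,\mathcal D_l-\mathcal D_{l-1})$. By (22) this gives $\alpha_1\ge\max(0,1-e^{-g})$ for real $z$ near $z_*$. Since $g(z_*)=0$ and $g'(z_*)>0$, a differentiable function with this property cannot vanish at $z_*$. So $\gamma(z_*)>0$.

Now consider $\sum_{l\ge1}B_l(z,\tau)$. By (22) and positivity of the coefficients, it converges for $|z|$ slightly below $z_*$. In a small disc around $z_*$ it equals

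$$\alpha_1\alpha_2\,\mathcal E\,e^{\tau\Omega}\,\frac{e^g}{1-e^g}$$

plus an analytic function. Also $(x\partial_x)^2\ln B_l=l(x\partial_x)^2g+O(1)$ near $z_*$, and $(x\partial_x)^2g>0$ by (7). So by (17) the series converges uniformly on the rest of a thin annulus around $|z|=z_*$.

Its only singularity in that annulus is therefore the simple pole at $z_*$. Cauchy's formula, (6), (15) and (21) give, for some $z_1>z_*$,

$$f^+(m,-i\tau)=Ae^{\tau(\Omega(z_*)-\kappa)}z_*^{-m}+O(z_1^{-m}),\qquad 0\le\tau\le\beta. \tag{23}$$

By (14), $f^+(m,-i\beta)=f^+(m,0)$ for $m\ge1$. Since $A>0$, this forces $\Omega(z_*)=\kappa$.

We pass to real time by combining locality with analyticity, in the spirit of [11]. For real $s$ put

$$\Delta(s)=f^+(m,s)-f^+(m,s-i\beta)=\langle[\phi_{m+1}(s),\phi_1^+]\rangle.$$

The interaction $K$ has bounded nearest-neighbour terms, so the Lieb–Robinson bound [12] applies. For any $R$ it gives $\varepsilon>0$ such that $|\Delta|+|\Delta'|=O(R^{-m})$ for $|s|\le2\varepsilon m$, uniformly in $\beta$. Take $R>z_1$ and define, for $-\beta<\operatorname{Im}t<0$,

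$$\Phi(t)=f^+(m,t)-Az_*^{-m}+\frac1{2i\beta}\int_{-2\varepsilon m}^{2\varepsilon m}\Delta(s)\coth\frac{\pi(s-t)}\beta\,ds.$$

For $|\operatorname{Re}t|\le\varepsilon m$ the integral term is $O(mR^{-m})$. By the Plemelj formula it makes the boundary values of $\Phi$ on the two edges of the strip agree. So $\Phi$ extends to an analytic $i\beta$-periodic function there.

It is $O(z_1^{-m})$ on $\operatorname{Re}t=0$ by (23), and $O(1)$ on $|\operatorname{Re}t|=\varepsilon m$ by (14). The three-lines theorem gives

$$\Phi(t)=O\big(z_1^{-m+|\operatorname{Re}t|/\varepsilon}\big).$$

On the two edges of the strip this is (9) for $f^+$ and for $f^-$, with $\delta=\ln(z_1/z_*)$ and $v=\ln z_1/(\varepsilon\delta)$. For $|t|>\varepsilon m$, inequality (9) follows from $|f^\pm|\le1$. ∎

At zero temperature the pole is replaced by a local limit theorem.

*Proof of Theorem 3.* First let $t=0$. By Lemma 1, formula (6) holds at $\beta=\infty$, and for $m\ge1$ only $l\ge1$ contributes. Put $z=e^s$ with $s$ in a small complex disc around $0$. Comparing Fourier coefficients gives

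$$\ln\sigma_z=(s+ip)\mathbf 1_{|p|<q}=\rho s+\eta_+u_q+\eta_-u_{-q}+V,$$

$$u_\theta=-\sum_{k\ne0}\frac{e^{ik(p-\theta)}}k,\qquad \eta_\pm=\frac\rho2\mp\frac{is}{2\pi},\qquad V=\sum_{k\ne0}\frac{\sin kq}{\pi k^2}e^{ikp}.$$

The symbol $\psi=\exp(\eta_+u_q+\eta_-u_{-q})$ has two pure Fisher–Hartwig jumps, with $|\operatorname{Re}\eta_\pm|<1/2$. By [13], uniformly in $s$,

$$\det T_l(\psi)=l^{-\eta_+^2-\eta_-^2}(2\sin q)^{2\eta_+\eta_-}\prod_\pm G(1+\eta_\pm)G(1-\eta_\pm)\,(1+o(1)). \tag{24}$$

The function $V$ is not smooth enough for the theorem of [13], so we add it by Basor's localization method [14]. Put $\psi_\nu=e^{\nu V}\psi$ for $0\le\nu\le1$. Since $|\operatorname{Re}\eta_\pm|<1/2$, the Toeplitz operator $T(\psi_\nu)$ is invertible. For piecewise continuous symbols this implies that $T_l(\psi_\nu)^{-1}$ is bounded for large $l$ and converges strongly to $T(\psi_\nu)^{-1}$ [15]. The bound is uniform in $(s,\nu)$ by compactness. The same statements hold for the reflected symbols, where $\tilde\varphi(w)=\varphi(1/w)$.

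Let $\mathsf H(\varphi)=((\varphi)_{i+j+1})_{i,j\ge0}$. The operators $\mathsf H(V)$ and $\mathsf H(\tilde V)$ are of trace class, because the matrix $((i+j+1)^{-2})$ is positive with finite trace. Widom's identity [15] reads

$$T_l(\varphi V)=T_l(\varphi)T_l(V)+\Pi_l\mathsf H(\varphi)\mathsf H(\tilde V)\Pi_l+\Pi'_l\mathsf H(\tilde\varphi)\mathsf H(V)\Pi'_l,$$

where $\Pi_l$ is the truncation and $\Pi'_l$ is the truncation followed by reversal. Since $(V)_0=0$, it gives the bounded convergence

$$\partial_\nu\ln\det T_l(\psi_\nu)\to\Theta(\psi_\nu,V)+\Theta(\tilde\psi_\nu,\tilde V),\qquad \Theta(\varphi,V)=\operatorname{tr}\,T(\varphi)^{-1}\mathsf H(\varphi)\mathsf H(\tilde V).$$

For these symbols we claim that

$$\Theta(\varphi,V)=\sum_{k\ge1}k(\ln\varphi)_k(V)_{-k}.$$

If $\ln\varphi$ is smooth, then $T(\varphi)^{-1}\mathsf H(\varphi)=T(\varphi_+^{-1})\mathsf H(\varphi_+)$. The trace of this operator against $\mathsf H(w^k)$ is $(w\varphi_+'/\varphi_+)_k=k(\ln\varphi)_k$, which proves the claim in that case.

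For our symbols, replace $\varphi$ by $\varphi^\epsilon$ with $\epsilon$ small, and approximate $\ln\varphi$ by its Fejér means. The left side converges, by strong convergence against a trace-class factor. The right side converges because $k(\ln\varphi)_k$ is bounded. Both sides are analytic in $\epsilon$ near $[0,1]$, where $T(\varphi^\epsilon)$ is invertible. This proves the claim.

Integrating over $\nu$ and using Vitali's theorem, we find that $\ln[\det T_l(e^V\psi)/\det T_l(\psi)]$ converges uniformly in $s$, after shrinking the disc. At $s=0$ we have $(\ln\psi)_k=-\rho\cos(kq)/k$, and the limit is

$$\frac1{\pi^2}\sum_{k\ge1}\Big(\frac{q\sin2kq}{k^2}-\frac{\sin^2kq}{k^3}\Big)=-\frac2{\pi^2}\int_0^qp\ln(2\sin p)\,dp. \tag{25}$$

The equality is checked by differentiating in $q$.

For $\tau=0$ and $l\ge2$, the determinant in (5) is that of $T_l(\sigma_z)$ with two rank-one terms added, in the first and last columns. So $B_l/\mathcal D_l$ is the determinant of the $2\times2$ matrix

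$$\langle e_i,\,T_l(\sigma_z)^{-1}\Pi_l\,\vartheta Ze_j\rangle,\qquad i,j\in\{0,l-1\}.$$

By strong convergence, the off-diagonal entries tend to zero and the diagonal entries tend to $\alpha_1$ and $\alpha_2$. The convergence is bounded, hence locally uniform in $s$.

Since $\sigma_\pm$ and $\sigma_\pm^{-1}$ belong to $L^2$, the derivation of (20) and (21) applies with $r=1$ for real $s<0$. It gives $\alpha_1\alpha_2=4e^{-\rho s}\sinh^2(\gamma/2)$, with

$$\gamma=\frac1{2\pi}\int_{-q}^q\frac{s+ip}{1-e^{-s-ip}}\,dp.$$

This expression is analytic at $s=0$, where it equals $\gamma_0$. Combining it with (24) and (25), we obtain, uniformly in a disc,

$$B_l(e^s,0)=e^{\rho ls}\,l^{-\rho^2/2+s^2/(2\pi^2)}\big(\mathsf b(s)+o(1)\big). \tag{26}$$

Here $\mathsf b$ is analytic and $\mathsf b(0)=\rho^{2-\rho^2/2}A_0>0$.

By Lemma 2 and Hurwitz's theorem, the polynomial $B_l(z,0)$ has only real nonpositive zeros for large $l$. So

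$$p_l(m)=\frac{[z^m]B_l(z,0)}{B_l(1,0)}$$

is the law of a sum of independent Bernoulli variables. By (26) its mean is $\rho l+O(1)$ and its variance is $\pi^{-2}\ln l+O(1)$. Such a law differs from the Gaussian density with the same mean and variance by at most an absolute constant divided by the variance, uniformly in $m$ [16].

Hence the sum of $p_l(m)$ over the window $|\rho l-m|\le(\ln m)^{2/3}$ tends to $1/\rho$. In this window $B_l(1,0)=\mathsf b(0)(m/\rho)^{-\rho^2/2}(1+o(1))$. Its contribution to (6) is therefore $A_0m^{-\rho^2/2}(1+o(1))$.

Outside the window, use $[z^m]B_l\le e^{-sm}B_l(e^s,0)$ with $s=\pm(\ln m)^{-1/2}$. By (26),

$$[z^m]B_l\le C\,l^{-\rho^2/2+1/(2\pi^2\ln m)}\exp\Big(-\frac{|m-\rho l|}{\sqrt{\ln m}}\Big).$$

The terms with $|m-\rho l|\ge m/2$ sum to less than any power of $m$. The others sum to $O\big(m^{-\rho^2/2}\sqrt{\ln m}\,e^{-(\ln m)^{1/6}}\big)$. This proves (11) at $t=0$.

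Finally, let $\beta\ge2\varepsilon m$. On the disc $|t|<\varepsilon m$ consider the function equal to $f^+(m,t)$ in the lower half and to $f^+(m,t-i\beta)$ in the upper half. Adding

$$\frac1{2\pi i}\int_{-2\varepsilon m}^{2\varepsilon m}\frac{\Delta(s)}{s-t}\,ds,$$

which is exponentially small in $m$, makes it analytic. By (14) it is bounded uniformly in $\beta$ and $m$. The Schwarz lemma gives

$$|f^\pm(m,t)-f^+(m,0)|\le\frac{C(1+|t|)}m.$$

For $|t|\ge\varepsilon m$ this inequality is trivial. Letting $\beta\to\infty$ completes the proof. ∎

Two limits provide checks, which are not used in the proofs. As $D\to0$, formula (12) gives $A_0\sim G^4(3/2)\sqrt{D/2\pi}$, the known amplitude for impenetrable bosons [17]. A formal expansion of (7) at low temperature gives $1/\xi\approx\pi\rho^2/(2\beta v_F)$, with $v_F=\rho\sin q$ the Fermi velocity of [1]. This is the conformal value for the exponent in (11).

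It is useful to compare these results with those for other models. For the XX chain and impenetrable bosons, the asymptotics follow from a single Fredholm determinant [18], and the exponent does not depend on the density. For the XXZ chain and the Bose gas at finite coupling, amplitudes have been derived from form factor expansions [19], which rely on assumptions about the series involved. Rigorous results away from free fermions include the construction of Luttinger liquid exponents at weak coupling [20] and polynomial decay in the XXZ chain [21]. In the phase model the exponent $\rho^2/2$ takes every value in $(0,1/2)$, and both it and the amplitude are established at all densities.

The theorems do not cover all times. The constant $v$ in (9) is not computed, and nothing is proved about the asymptotics in the time-like region. At zero temperature, (11) gives the leading term only for $t=o(m^{1-\rho^2/2})$. The expected form $A_0(m^2-v_F^2t^2)^{-\rho^2/4}$ for $t$ proportional to $m$ remains unproved.
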